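\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\BB}{\mathbf B}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step} #1.}

\title{The exact smoothness threshold for the modified Euler scheme for fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Liu and Nualart showed that the modified Euler scheme for a stochastic differential equation driven by a fractional Brownian motion with Hurst parameter $H>\frac12$ converges at the rate $\gamma_n^{-1}$, where $\gamma_n$ is $n^{2H-1/2}$, $n/\sqrt{\log n}$ or $n$ according as $H$ is below, at or above $\frac34$. They also found the limit of the normalized error. These theorems require four and five bounded derivatives of the diffusion coefficient, respectively. We determine how much smoothness is needed. Let the drift be Lipschitz, and let the diffusion coefficient have a bounded continuous gradient with modulus of continuity $\omega$. The coefficients may be unbounded and degenerate. If $\int_0\omega(r)r^{-1}(\log\frac1r)^{-H}dr<\infty$, then the rate $\gamma_n^{-1}$ holds for the uniform norm in every $L^p$, and the limit theorems hold as well when the drift is $C^1$. For every concave modulus for which the integral diverges, we construct an equation whose normalized error is not tight. In that case we determine the logarithm of the worst possible loss up to a constant factor.
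\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60H10; secondary 60H35, 60G22, 60F17.

\noindent\textit{Key words.} Fractional Brownian motion, modified Euler scheme, asymptotic error distribution, modulus of continuity, forward and backward martingales.

\section{Introduction}

Let $B=(B^1,\dots,B^m)$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(\frac12,1)$. We study the time discretization of the $\R^d$-valued stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_s)\,ds+\sum_{j=1}^m\int_0^t\sigma^j(X_s)\,dB^j_s,\qquad t\in[0,1],
\end{equation}
in which the integrals are Young integrals. Other finite time horizons reduce to this one by self-similarity.

For $n\ge3$ put $h=1/n$ and $t_k=kh$. Hu, Liu and Nualart \cite{HLN} introduced the \emph{modified Euler scheme}, given by $X^n_0=x_0$ and, for $t\in[t_k,t_{k+1}]$,
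\begin{equation}\label{scheme}
X^n_t=X^n_{t_k}+b(X^n_{t_k})(t-t_k)+\sigma(X^n_{t_k})(B_t-B_{t_k})+\tfrac12g(X^n_{t_k})(t-t_k)^{2H},
\end{equation}
where $\sigma=(\sigma^1,\dots,\sigma^m)$ and $g=\sum_{j=1}^m\nabla\sigma^j\sigma^j$. Let
\[
\gamma_n=\begin{cases}n^{2H-1/2},&\frac12<H<\frac34,\\ n/\sqrt{\log n},&H=\frac34,\\ n,&\frac34<H<1.\end{cases}
\]
Theorem 4.1 of \cite{HLN} states that $\sup_t(\E|X_t-X_t^n|^p)^{1/p}\le C\gamma_n^{-1}$ when $b\in C_b^3$ and $\sigma\in C_b^4$. When $b\in C^4_b$ and $\sigma\in C_b^5$, Theorems 6.1 and 8.1 there identify the limit of $\gamma_n(X-X^n)$. It solves a linear equation forced by a Brownian motion if $H\le\frac34$, and by a Rosenblatt process together with drift corrections if $H>\frac34$.

Liu and Tindel \cite{LT} extended the scheme to $\frac13<H<\frac12$. In that range, Aida and Naganuma \cite{AN} obtained $L^p$ estimates and Le\'on, Liu and Tindel \cite{LLT} a weak rate. These papers also use several bounded derivatives of $\sigma$. For $H>\frac12$, Song, Ling, Wang and Wang \cite{SLWW} recently treated the naive Euler scheme and the Milstein scheme with a H\"older drift and a uniformly elliptic $\sigma\in C^3_b$. For the Euler scheme for It\^o equations, by contrast, $C^1$ coefficients already give the asymptotic error distribution \cite{JP,KP}.

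One derivative of $\sigma$ is enough to write down \eqref{scheme}. How much more is needed for the theorems of \cite{HLN}? Pathwise stability arguments stop at $\sigma\in C^{1/H}$, since below this level uniqueness can fail for drivers with the regularity of $B$; see \cite{Da,Ly}. Matsuda and Perkowski \cite{MP} and Matsuda and Mayorcas \cite{MM} proved uniqueness for the fBm below that level, under an ellipticity assumption.

We answer the question without ellipticity. Our standing hypothesis is
\begin{itemize}
\item[(H)] $b$ is globally Lipschitz, and $\sigma$ is of class $C^1$ with bounded gradient.
\end{itemize}
Let $\omega(r)=\sup_{|x-y|\le r}|\nabla\sigma(x)-\nabla\sigma(y)|$, and for $3\le n\le\infty$ set
\begin{equation}\label{Dn}
D_n(\omega)=\int_{1/n}^{1/e}\frac{\omega(r)}{r(\log\frac1r)^H}\,dr=\int_1^{\log n}\omega(e^{-u})u^{-H}\,du.
\end{equation}
Under (H) we prove, for every $p\ge1$, that
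\begin{equation}\label{upper}
\Big(\E\sup_{0\le t\le1}|X_t-X^n_t|^p\Big)^{1/p}\le C\gamma_n^{-1}e^{CD_n(\omega)}
\end{equation}
(Theorem \ref{t.rate}). The rate $\gamma_n^{-1}$ therefore holds without loss as soon as
\begin{equation}\label{dini}
\int_0^{1/e}\frac{\omega(r)}{r(\log\frac1r)^H}\,dr<\infty.
\end{equation}
This condition is weaker than Dini's, and it holds whenever $\nabla\sigma$ is H\"older continuous of some positive order. If \eqref{dini} holds and $b\in C^1$, we also obtain both limit theorems (Theorem \ref{t.limit}).

Condition \eqref{dini} cannot be weakened. Given any concave modulus $\omega$ that violates it, we construct one equation with smooth drift, for which $\nabla\sigma$ has modulus $O(\omega)$ and
\begin{equation}\label{lower}
P\Big(\sup_{0\le t\le1}|X_t-X_t^n|\ge\gamma_n^{-1}e^{cD_n(\omega)}\Big)\ge c\qquad\text{for all large }n
\end{equation}
(Theorem \ref{t.lower}). Thus the conclusions of \cite{HLN} on the strong error hold for all equations with a given concave modulus if and only if \eqref{dini} holds, and \eqref{upper} is optimal except for the value of the constants. For example, let $\omega(r)=(\log\frac1r)^{-\kappa}$ near zero. There is no loss if $\kappa>1-H$. The worst loss is a power of $\log n$ if $\kappa=1-H$, and its logarithm has order $(\log n)^{1-H-\kappa}$ if $0<\kappa<1-H$.

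The proof of \eqref{upper} has two parts. The first controls the propagation of errors, which is governed by $\int\nabla\sigma(X)\,dB$. Under (H) this need not be a Young integral. We estimate such integrals by splitting them into a forward and a backward martingale, adapting to the fBm the method of Lyons and Zheng \cite{LZ}; see also \cite{FPS}. We then use the nonlinear Young integral of \cite{CG,HL} and count the times at which the error doubles, in the spirit of the greedy partitions of \cite{CLL}. The second part bounds the accumulated local error in terms of Lipschitz constants only. Here we condition on earlier times and freeze the coefficients there. This idea comes from stochastic sewing \cite{Le} in its shifted form \cite{Ge,MP}, as used in \cite{MM,SLWW}. A second-order martingale representation gives the correct logarithm at $H=\frac34$. For the lower bound, one coordinate of the solution stores past values of $B$ in its digits. The diffusion coefficient reads them and predicts the noise on many time scales at once.

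Section \ref{s.pre} collects notation and known results. Section \ref{s.int} contains the estimates for integrals along solutions and a stability lemma; these also show that \eqref{sde} has a unique solution under (H). The rate is proved in Section \ref{s.rate}, the limit theorems in Section \ref{s.limit} and the lower bound in Section \ref{s.lower}. A priori bounds and Gaussian computations are in the Appendix.

\section{Preliminaries and notation}\label{s.pre}

We set $B^0_t=t$, $\sigma^0=b$, $\BB=(B^0,\dots,B^m)$ and $\bs=(\sigma^0,\dots,\sigma^m)$. For $f=(f^0,\dots,f^m)$ we write $f\,d\BB=\sum_{j=0}^mf^jdB^j$. The convolution of $\bs$ with a smooth probability density supported in the ball of radius $\ep$ is denoted by $\bs_\ep$. We put $\eta(t)=t_k$ on $[t_k,t_{k+1})$.

The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and the uniform norm is $\|\cdot\|_\infty$. The increment of a path $x$ over $I=[s,t]$ is $x_{st}$ or $x_I$. Its $a$-H\"older seminorm on an interval $J$ is $[x]_{a,J}$, and we omit $J=[0,1]$. Positive constants $c,C$ may depend on $H$, the dimensions, $x_0$ and the coefficients, but never on $n$.

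We fix $\beta\in(\frac12,H)$, $\alpha\in(0,\frac12)$ and $\theta\in(0,1)$, close enough to the right endpoints that
\begin{equation}\label{exps}
3\beta>2H+\tfrac12,\qquad 2\beta\theta>H+\tfrac12,\qquad \beta+\alpha\theta>1.
\end{equation}
Note that $\max(h,h^{2H-1/2})\le\gamma_n^{-1}\le h^{1/2}$.

For a function $G(t,x)$ let $\omega_G(r)=\sup_t\sup_{|x-y|\le r}|G(t,x)-G(t,y)|$, so that $\omega_G(\lambda r)\le(1+\lambda)\omega_G(r)$. If $G$ is $MN$-Lipschitz in $x$, with $N\ge3$, then \eqref{Dn} gives
\begin{equation}\label{cut}
D_\infty(\omega_G)\le D_N(\omega_G)+M.
\end{equation}

\subsection{Young integrals}

If $a+a'>1$, Young's inequality states that
\begin{equation}\label{young}
\Big|\int_s^tx\,dz-x_sz_{st}\Big|\le C[x]_{a,[s,t]}[z]_{a',[s,t]}(t-s)^{a+a'}.
\end{equation}
It also holds for left-point Riemann sums, with the seminorms taken over the partition points; see \cite{FV}. A solution of \eqref{sde} is a process whose paths are H\"older continuous of some order greater than $\frac12$ and satisfy the equation. By \eqref{young}, these paths are $\beta$-H\"older.

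The letter $\Upsilon$ stands for a random variable of the form $C\exp(C[B]_\beta^{1/\beta})$. It has moments of all orders, since $[B]_\beta$ has Gaussian tails. The next lemma is proved in the Appendix.

\begin{lemma}\label{l.apriori}
A solution $V$ of $dV=f(V)\,d\BB$ with Lipschitz $f$ satisfies $\|V\|_\infty+[V]_\beta\le\Upsilon$, with constants depending only on a bound for $|V_0|+|f(0)|+\Lip f$. Under \textup{(H)}, we have $\|X^n\|_\infty+[X^n]_\beta\le\Upsilon$, and for grid points $s<t$,
\begin{equation}\label{controlled}
|X^n_{st}-\bs(X^n_s)\BB_{st}|\le\Upsilon(t-s)^{2\beta}.
\end{equation}
\end{lemma}

Let $A_t(y)$ be a continuous field on $[0,1]\times\R^d$ with $A_t(0)=0$. Set
\[
\|A\|_{J,R}=\sup_{s,t\in J}\ \sup_{y,y'\in[-R,R]^d}\frac{|A_{st}(y)-A_{st}(y')|}{|t-s|^\beta|y-y'|^\theta}.
\]
Dyadic chaining in each of the two variables gives
\begin{equation}\label{chain}
\|A\|_{J,R}\le C\sup_{I,y,y'}\frac{|A_I(y)-A_I(y')|}{|I|^\beta|y-y'|^\theta},
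\end{equation}
where $I$ runs over the dyadic intervals contained in $J$, and $y,y'$ over nearest neighbors in the lattices $R2^{-\ell}\Z^d\cap[-R,R]^d$, $\ell\ge0$.

The nonlinear Young integral $\int A(ds,Y_s)$ is the limit of the sums $\sum A_{s_is_{i+1}}(Y_{s_i})$. If $|Y|\le R$ on $J$, the sewing lemma \cite{CG,HL} shows that its increment over $[s,t]\subset J$ differs from $A_{st}(Y_s)$ by at most $C\|A\|_{J,R}[Y]^\theta_{\alpha,J}(t-s)^{\beta+\alpha\theta}$. Hence
\begin{equation}\label{nly}
|J|^\alpha\Big[\int_0^\cdot A(ds,Y_s)\Big]_{\alpha,J}\le C|J|^\beta\|A\|_{J,R}\big(R+|J|^\alpha[Y]_{\alpha,J}\big)^\theta.
\end{equation}

We call $G(t,x)$ \emph{admissible} if $[0,1]$ splits into finitely many intervals $I$ such that $G$ is Lipschitz on the bounded subsets of each $I\times\R^d$. Let $G$ be admissible, let $V$ and $Y$ be $\beta$-H\"older, and let $A_t(y)=\int_0^t[G(s,V_s+y)-G(s,V_s)]\,d\BB_s$. Then $A$ is continuous, and
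\[
\int_0^tA(ds,Y_s)=\int_0^t[G(s,V_s+Y_s)-G(s,V_s)]\,d\BB_s.
\]
Indeed, by \eqref{young}, the increment of the right-hand side over $[s,t]\subset I$ is $A_{st}(Y_s)+O(|t-s|^{2\beta})$.

\subsection{The moving average representation}

Let $K(r)=c_Hr_+^{H-1/2}$, and let $\dot K$ be its derivative. We may assume that
\[
B_t=\int_\R[K(t-s)-K(-s)]\,dW_s
\]
for a two-sided Brownian motion $W$ in $\R^m$. Let $\F_u$ be generated by the increments of $W$ before time $u$, and put $\E_u=\E(\cdot\,|\,\F_u)$. For $t\ge u\ge0$ we have $B_t=\mu^u_t+\bar B^u_t$, where $\mu^u_t=\E_uB_t$ and $\bar B^u_t=\int_u^tK(t-s)\,dW_s$. The components of $\bar B_t^u$ have variance $v(t-u)$, where $v(r)=cr^{2H}$. The path $\mu^u$ is smooth on $(u,\infty)$, and
\begin{equation}\label{mudot}
\|\dot\mu^u_t\|_p=\Big\|\int_{-\infty}^u\dot K(t-s)\,dW_s\Big\|_p\le C_p(t-u)^{H-1}.
\end{equation}

\subsection{Limits of the quadratic sums}\label{s.Xi}

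A sequence $Y_n$ converges \emph{stably} to $Y$, defined on an extension of the probability space, if $(Y_n,Z)\to(Y,Z)$ in law for every random variable $Z$ on the original space. If $Y$ is defined on the original space, this is the same as convergence in probability. Below, $C^a$ is the closure of the smooth paths in the $a$-H\"older norm.

For $0\le i,j\le m$ let
\[
\zeta^{ij}_k=\int_{t_k}^{t_{k+1}}B^i_{t_ks}\,dB^j_s-\tfrac12h^{2H}\mathbf 1_{\{i=j\ge1\}},
\]
and let $\Xi^n$ be the piecewise linear process that starts at zero and has increments $\gamma_n\zeta_k$. We use the following results of \cite[Sections 2.4 and 2.5, Proposition 5.1, Corollary 7.2, Lemmas A.3 and A.4]{HLN}. First, $\|\Xi^n_{st}\|_p\le C_p|t-s|^{1/2}$ for all $p$. Second, $\Xi^n$ converges stably to the following process $\Xi$; by the moment bound, the convergence holds in $C^\alpha$.
\begin{itemize}
\item If $H\le\frac34$, then $\Xi^{0j}=\Xi^{j0}=0$ for $0\le j\le m$. The matrix $(\Xi^{ij})_{i,j\ge1}$ is a Brownian motion independent of $B$, with $\E\,\Xi^{ij}_1\Xi_1^{i'j'}=\lim_n\E\,\Xi^{n,ij}_1\Xi^{n,i'j'}_1$.
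\item If $H>\frac34$, then $\Xi^{0j}=\Xi^{j0}=\frac12B^j$ for $0\le j\le m$. The matrix $(\Xi^{ij})_{i,j\ge1}$ is the generalized Rosenblatt process, defined as the $L^2$ limit of $(\Xi^{n,ij})_{i,j\ge1}$.
\end{itemize}

\section{Estimates for integrals along solutions}\label{s.int}

The aim of this section is Proposition \ref{p.key}, which bounds $\int G(t,X_t)\,dB^j_t$ in terms of $\|G\|_\infty$ and $D_\infty(\omega_G)$. The growth in $p$ matters here, so a constant depends on $p$ only if it is written $C_p$. Throughout, $p\ge2$ and $E\subset[0,1]$ is a finite union of intervals of total length $|E|>0$.

We write $W(\psi)=\int\psi\,dW$ and $\check K(r)=\dot K(-r)$. The first lemma restates the classical relation between left and right fractional integrals \cite[Section 11]{SKM}.

\begin{lemma}\label{l.fb}
There is a two-sided Brownian motion $\widetilde W$ such that, for every $t$, the increments of $B$ after $t$ are functions of the increments of $\widetilde W$ after $t$, and such that for all step functions $\varphi$,
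\begin{equation}\label{fb}
2\sin(\pi H)\int\varphi\,dB=W(\dot K*\varphi)+\widetilde W(\check K*\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Convolution with $\dot K$ and with $\check K$ has Fourier multiplier $c|\xi|^{1/2-H}e^{\mp i\pi(H-1/2)\operatorname{sgn}(\xi)/2}$, respectively. Let $O$ be the orthogonal operator on the real space $L^2(\R)$ with multiplier $e^{i\pi(H-1/2)\operatorname{sgn}\xi}$. Then $\check K*\varphi=O(\dot K*\varphi)$ and $O+O^{-1}=2\sin(\pi H)$. Define $\widetilde W(\psi)=W(O\psi)$. We get
\[
\int\varphi\,dB=W(\check K*\varphi)=\widetilde W(\dot K*\varphi),
\]
which proves the first assertion. Applying $O^{-1}+O$ to $\check K*\varphi$ gives \eqref{fb}.
\end{proof}

\begin{prop}\label{p.flow}
Let $f=(f^0,\dots,f^m)$ be smooth vector fields on $\R^{d'}$ with $|f(0)|+\Lip f\le L$, and let $dV=f(V)\,d\BB$. Assume that $V_0$ is independent of $W$, that $|V_0|\le L$, and that $V_0$ has a density bounded by $e^{L\Lambda}$, where $\Lambda\ge1$. If $G$ is admissible and $|G(t,x)|\le\mathbf 1_E(t)$, then
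\[
\Big\|\int_0^1G(t,V_t)\,dB^j_t\Big\|_p\le C(\sqrt p+\Lambda^{1-H})|E|^H,\qquad 0\le j\le m,
\]
where $C$ depends only on $H,d',m,L$.
\end{prop}

\begin{proof}
The case $j=0$ is trivial. Let $j\ge1$.

\step1 Fix $\lambda\ge\Lambda$ and put $\tau=|E|/\lambda$. Let $\dot K_\tau$ and $\check K_\tau$ be the restrictions of the two kernels to $|r|\le\tau$. By \eqref{fb},
\[
2\sin(\pi H)B^j_t=M^+_t+M^-_t+\int_0^tZ_s\,ds,
\]
where $M^+_t=W^j(\dot K_\tau*\mathbf 1_{[0,t]})$ and $M^-_t=\widetilde W^j(\check K_\tau*\mathbf 1_{[0,t]})$. The process $Z$ is centered Gaussian, with $\|Z_s\|_2\le2\|\dot K-\dot K_\tau\|_{L^2}\le C\tau^{H-1}$.

Splitting $\dot K$ at $r=|E|$ and using Young's convolution inequality gives $\|\dot K*\mathbf 1_E\|_{L^2}\le C|E|^H$, and likewise for $\check K$. Applied to intervals, this shows that $M^\pm$ have $\beta$-H\"older versions. It also shows that $\|\int\varphi Z\,ds\|_2\le C|E|^H$ whenever $|\varphi|\le\mathbf 1_E$. Gaussian concentration for the supremum over such $\varphi$ yields
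\begin{equation}\label{Zbound}
\Big\|\int_E|Z_s|\,ds\Big\|_p\le C|E|\tau^{H-1}+C\sqrt p\,|E|^H=C(\lambda^{1-H}+\sqrt p)|E|^H.
\end{equation}

Let $u$ be a bounded, piecewise $\beta$-H\"older process that vanishes outside $E$. If $u$ is $\F_t$-adapted, then the Young integral $\int u\,dM^+$ equals the It\^o integral $\int(\dot K_\tau*u)\,dW^j$. This holds for left-point Riemann sums because $\dot K_\tau$ is supported in $[0,\infty)$, and it passes to the limit by dominated convergence. Since $\|\dot K_\tau\|_{L^1}=C\tau^{H-1/2}$, the Burkholder--Davis--Gundy inequality, with its constant $C\sqrt q$, gives for $q\ge2$
\begin{equation}\label{bdg}
\E\Big|\int u\,dM^+\Big|^q\le\big(C\sqrt q\,\tau^{H-1/2}|E|^{1/2}\big)^q\,\frac1{|E|}\int_E\E|u_t|^q\,dt.
\end{equation}
Using right-point sums, we get the same bound for $M^-$ if each $u_t$ is a function of the increments of $\widetilde W$ after $t$.

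\step2 The equation generates a flow of diffeomorphisms $\Phi_t$, and $\Phi_1\circ\Phi_t^{-1}$ is a function of the increments of $B$ on $[t,1]$. For bounded vector fields with bounded derivatives see \cite[Chapter 11]{FV}; our case follows by localization, using Lemma \ref{l.apriori} in both directions of time. By Liouville's formula, $\log\det\nabla\Phi_t(x)=\int_0^t\dv f(\Phi_s(x))\,d\BB_s$. The extended flow
\[
\Psi_t(x,z)=\big(\Phi_t(x),\,z/\det\nabla\Phi_t(x)\big)
\]
preserves Lebesgue measure on $\R^{d'+1}$.

Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on the cube $[-e^\lambda,e^\lambda]^{d'+1}$ and supported in its double. Set $\widetilde G(t,x,z)=G(t,x)\chi(x,z)$ and $u_t(\xi)=\widetilde G(t,\Psi_t\xi)$. Then $\int|u_t(\xi)|^qd\xi\le e^{C\lambda}$. We claim that
\begin{equation}\label{both}
\int_{\R^{d'+1}}\E\Big|\int u(\xi)\,dM^\pm\Big|^qd\xi\le\big(C\sqrt q\,\lambda^{1/2-H}|E|^H\big)^qe^{C\lambda}.
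\end{equation}
For $M^+$, integrate \eqref{bdg} in $\xi$. For $M^-$, first substitute $\xi=\Psi_1^{-1}\xi'$ for each realization of the noise. For fixed $\xi'$, the new integrand $\widetilde G(t,\Psi_t\Psi_1^{-1}\xi')$ is a function of the increments of $B$ after $t$. By Lemma \ref{l.fb}, the backward version of \eqref{bdg} applies to it.

Now take $\xi=(V_0,z_0)$, with $z_0$ uniform on $[0,1]$ and independent of the rest. Its density is at most $e^{L\lambda}$. With $q=p+\lambda$, the $q$th roots of both exponential factors are bounded. Hence \eqref{Zbound} and \eqref{both} give
\begin{equation}\label{cutoff}
\Big\|\int_0^1\widetilde G(t,\Psi_t\xi)\,dB_t^j\Big\|_p\le C(\sqrt p+\lambda^{1-H})|E|^H.
\end{equation}

\step3 We remove the cutoff. Let $\Omega_\lambda$ be the event that $\Psi_t\xi$ stays in the cube for all $t\le1$. By Lemma \ref{l.apriori}, $P(\|V\|_\infty\ge e^\lambda)\le C\exp(-c\lambda^{2\beta})$. If it is the last coordinate that leaves first, Liouville's formula implies
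\[
\sup_{t\le1}\sum_{i=1}^m\Big|\int_0^t\chi(\Psi_s\xi)\dv f^i(V_s)\,dB^i_s\Big|\ge\lambda-C.
\]
By \eqref{cutoff} for intervals and dyadic chaining, the left-hand side has $L^p$ norm at most $C(\sqrt p+\lambda^{1-H})$ for $p\ge4$. Markov's inequality with $p=c\lambda^2$ bounds the probability of this event by $Ce^{-c\lambda^2}$. Thus $P(\Omega_\lambda^c)\le C\exp(-c\lambda^{2\beta})$.

On $\Omega_\lambda$ the cutoff has no effect. Given $y\ge2$, take $\lambda=\Lambda+Cy^{1/\beta}$ and $p=y^2$ in \eqref{cutoff}. Since $1-H<\beta$, we obtain
\[
P\Big(\Big|\int_0^1G(t,V_t)\,dB^j_t\Big|>C(y+\Lambda^{1-H})|E|^H\Big)\le Ce^{-y^2}.
\]
Integrating this tail bound proves the proposition.
\end{proof}

The next lemma turns estimates of this kind into stability bounds.

\begin{lemma}\label{l.stab}
Let $\ep>0$ and $D\ge1$, and let $A$ be a continuous $\R^d$-valued random field with $A_t(0)=0$. Assume that for all $p\ge2$ and $\ell\ge0$,
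\begin{equation}\label{hypA}
\Big\|\sum_ie_i\cdot\frac{A_{I_i}(y_i)-A_{I_i}(y_i')}{|y_i-y_i'|}\Big\|_p\le C(\sqrt p+D+\ell)\Big(\sum_i|I_i|\Big)^H
\end{equation}
for every finite deterministic family of nonoverlapping intervals $I_i$, unit vectors $e_i$ and points with $|y_i-y_i'|\ge\ep2^{-\ell}$. Let $Y$ and $\Theta$ be $\alpha$-H\"older processes such that
\[
Y_t=\Theta_t+\int_0^tA(ds,Y_s),\qquad \big\|\,|\Theta_0|+[\Theta]_\alpha\big\|_p\le C_pD\ep\quad\text{for all }p.
\]
Then $\big\|\,\|Y\|_\infty\big\|_p\le\ep\,e^{C_p'D}$ for all $p$, with $C_p'$ independent of $\ep$ and $D$.
\end{lemma}

\begin{proof}
\step1 Let $N\ge2$ be a power of $2$, and put $R_i=\ep2^i$. Consider the event
\[
\Omega_N=\{|\Theta_0|+[\Theta]_\alpha\le R_N/8,\ \|Y\|_\infty>R_{4N}\}.
\]
On this event, for $N<i\le4N$, let $J_i$ be the interval between the first times at which $|Y|$ reaches $R_{i-1}$ and $R_i$. The number $\varrho=|J_i|^\alpha[Y]_{\alpha,J_i}/R_i$ is at least $\frac12$, and \eqref{nly} gives
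\[
\varrho\le\tfrac18+C|J_i|^\beta R_i^{\theta-1}\|A\|_{J_i,R_i}(1+\varrho).
\]
Hence $|J_i|^\beta R_i^{\theta-1}\|A\|_{J_i,R_i}\ge c$.

At least $2N$ of the $J_i$ have length at most $1/N$. For each of these, \eqref{chain} provides integers $a,\ell\ge0$, a dyadic interval $I_i\subset J_i$ of length $2^{-a}/N$, and nearest neighbors $y_i,y_i'$ in $R_i2^{-\ell}\Z^d\cap[-R_i,R_i]^d$, such that
\begin{equation}\label{witness}
2^{a\beta-(1-\theta)\ell}\,e_i\cdot\frac{A_{I_i}(y_i)-A_{I_i}(y'_i)}{|y_i-y_i'|}\ge c
\end{equation}
for a signed coordinate vector $e_i$.

\step2 Fix $a$ and $\ell$. Consider all families $(I_i,y_i,y_i',e_i)$ of this type that are indexed by a subset of $\{N+1,\dots,4N\}$ and whose intervals are distinct and ordered like their indices. Let $S_{a\ell}\ge0$ be the maximum of the sum in \eqref{hypA} over these families. There are at most $\sum_{r\le3N}\binom{N2^a}{r}\le2^{3aN}e^N$ choices for the set of intervals, so there are at most $e^{C(1+a+\ell)N}$ families. Bound the $p$th power of the maximum by the sum of the $p$th powers, with $p=(1+a+\ell)N$. This gives
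\[
\|S_{a\ell}\|_N\le\|S_{a\ell}\|_p\le C(1+a+\ell)(\sqrt N+D)2^{-aH}.
\]
By \eqref{witness}, $\sum_{a,\ell}2^{a\beta-(1-\theta)\ell}S_{a\ell}\ge cN$ on $\Omega_N$. Since $\beta<H$ and $\theta<1$, Markov's inequality yields
\[
P(\Omega_N)\le\big(C(\sqrt N+D)/N\big)^N.
\]

\step3 Fix $p$. If $N\ge C_p''D$ with $C_p''$ large, the last bound is at most $2^{-9pN}$. So is $P(|\Theta_0|+[\Theta]_\alpha>R_N/8)$, by the moment of order $18p$. Hence $P(\|Y\|_\infty>\ep2^{4N})\le2\cdot2^{-9pN}$. If $N_0$ is the first such power of $2$, then
\[
\E\|Y\|_\infty^p\le\ep^p\Big(2^{4pN_0}+2\sum_{N\ge N_0}2^{8pN}2^{-9pN}\Big),
\]
which proves the lemma.
\end{proof}

\begin{prop}\label{p.key}
Under \textup{(H)}, equation \eqref{sde} has a unique solution $X$. Let $G$ be admissible and vanish for $t\notin E$, and put $\bar G(t,x)=G(t,x)/(1+|x|)$. Then for $0\le j\le m$,
\begin{align}
\Big\|\int_0^1G(t,X_t)\,dB^j_t\Big\|_p&\le C\big(\sqrt p\,\|G\|_\infty+D_\infty(\omega_G)\big)|E|^H,\label{key}\\
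\Big\|\int_0^1G(t,X_t)\,dB^j_t\Big\|_p&\le C_p\big(\|\bar G\|_\infty+D_\infty(\omega_{\bar G})\big)|E|^H.\label{keyw}
\end{align}
\end{prop}

\begin{proof}
\step1 For $l\ge1$ let $\ep_l=\exp(-3\cdot2^l)$. Let $V^l$ solve the equation with coefficients $\bs_{\ep_l}$ and initial value $x_0+\ep_l\xi_l$, where the $\xi_l$ are uniform on $[0,1]^d$ and independent of each other and of $W$. Proposition \ref{p.flow} applies with $\Lambda=2^l$, both to $V^l$ and to the pair $(V^l,V^{l+1})$.

Let $X'$ be either a solution of \eqref{sde} or $V^{l'}$ with $l'>l$, and let $\bs'$ be its coefficients. Then $Y=X'-V^l$ satisfies the equation of Lemma \ref{l.stab} with
\[
A_t(y)=\int_0^t[\bs'(V^l+y)-\bs'(V^l)]\,d\BB,\qquad\Theta_t=Y_0+\int_0^t(\bs'-\bs_{\ep_l})(V^l)\,d\BB.
\]
The difference quotients of $\bs'$ are bounded, and $\|\bs'-\bs_{\ep_l}\|_\infty\le C\ep_l$. By Proposition \ref{p.flow} and Kolmogorov's criterion, the lemma applies with $\ep=\ep_l$ and $D=2^{l(1-H)}$. Therefore
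\begin{equation}\label{Vl}
\big\|\,\|X'-V^l\|_\infty\big\|_p\le C_p\exp(-2\cdot2^l).
\end{equation}
This proves uniqueness. It also shows that $V^l$ converges uniformly, almost surely. By Lemma \ref{l.apriori} and \eqref{young}, the limit solves \eqref{sde}. By the zero--one law, it does not depend on the $\xi_l$.

\step2 Let $I_l=\int_0^1G(t,V^l_t)\,dB^j_t$, which converges almost surely to the integral along $X$. Write $G(t,x')-G(t,x)=G_1+G_2$, where $G_1$ is the left-hand side truncated at the levels $\pm\omega_G(e^{-2^l})$. The integral of $G_2$ along $(V^l,V^{l+1})$ vanishes unless $\|V^{l+1}-V^l\|_\infty>e^{-2^l}$. By \eqref{Vl}, this event has probability at most $Ce^{-2^l}$. Proposition \ref{p.flow} for the pair and the Cauchy--Schwarz inequality give
\[
\|I_{l+1}-I_l\|_p\le C(\sqrt p+2^{l(1-H)})\big(\omega_G(e^{-2^l})+\|G\|_\infty e^{-2^l/(2p)}\big)|E|^H.
\]
Let $l_0\ge1$ be the first index with $2^{l_0(1-H)}\ge\sqrt p$. Then $\|I_{l_0}\|_p\le C\sqrt p\,\|G\|_\infty|E|^H$. For $l\ge l_0$ we have $2^l/p\ge2^{l(2H-1)}$, and
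\[
\sum_{l\ge1}2^{l(1-H)}\omega_G(e^{-2^l})\le CD_\infty(\omega_G).
\]
Summing over $l\ge l_0$ proves \eqref{key}.

\step3 On the event $\Omega_i=\{2^i\le1+\|X\|_\infty<2^{i+1}\}$ we may replace $G$ by $\bar G\min(1+|x|,2^{i+1})$. This function is bounded by $2^{i+1}\|\bar G\|_\infty$, and its modulus is at most $2^{i+1}\omega_{\bar G}(r)+\|\bar G\|_\infty r$. Since $\sum_i2^iP(\Omega_i)^{1/(2p)}<\infty$, \eqref{keyw} follows from \eqref{key} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Rate of convergence for the modified Euler scheme}\label{s.rate}

From now on constants may depend on $p$, except when we verify \eqref{hypA}.

\begin{theorem}\label{t.rate}
Assume \textup{(H)}, and let $\omega$ be the modulus of continuity of $\nabla\sigma$. For every $p\ge1$ there is a constant $C$ such that, for all $n\ge3$,
\[
\Big(\E\sup_{0\le t\le1}|X_t-X_t^n|^p\Big)^{1/p}\le C\gamma_n^{-1}e^{CD_n(\omega)}.
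\]
In particular, the left-hand side is $O(\gamma_n^{-1})$ under \eqref{dini}.
\end{theorem}

We begin by decomposing the error. The map $\pi_tx=x-(t-\eta(t))b(x)$ removes, to first order, the drift accumulated in the current step. Let $f=(f^0,\dots,f^m)$ be Lipschitz, with $f^j\in C^1$ for $j\ge1$. Define $\Theta^n(f)=\mathcal E^n(f)+\mathcal D^n(f)$, where
\begin{align*}
\mathcal E^n_t(f)&=\int_0^t[f(\pi_sX^n_s)-f(X^n_{\eta(s)})]\,d\BB_s-H\sum_{j=1}^m\int_0^t(\nabla f^j\sigma^j)(X^n_{\eta(s)})(s-\eta(s))^{2H-1}ds,\\
\mathcal D^n_t(f)&=\int_0^t[f(X_s)-f(\pi_sX_s)]\,d\BB_s.
\end{align*}
Both are linear in $f$. By \eqref{sde} and \eqref{scheme}, the error $Y=X-X^n$ satisfies
\begin{equation}\label{erreq}
Y_t=\Theta^n_t(\bs)+\int_0^tA^n(ds,Y_s),\qquad A^n_t(y)=\int_0^t\big[\bs(\pi_sX_s)-\bs(\pi_s(X_s-y))\big]\,d\BB_s.
\end{equation}

\begin{prop}\label{p.cons}
Under \textup{(H)}, for $p\ge2$ and $s<t$,
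\begin{align}
\|\mathcal E^n_{st}(f)\|_p&\le C\gamma_n^{-1}(t-s)^{1/2}\Lip f,\label{consE}\\
\|\mathcal D^n_{st}(f)\|_p&\le Ch\,(t-s)^H\Big(\Lip f+\sum_{j=1}^mD_n(\omega_{\nabla f^j})\Big),\label{consD}
\end{align}
with $C$ independent of $f$.
\end{prop}

\begin{proof}
We may assume that the $f^j$ are real valued and that $\Lip f=1$.

\step1 We prove \eqref{consD}. The term $j=0$ is at most $\Upsilon h(t-s)$. For $j\ge1$ let
\[
G(t,x)=n[f^j(x)-f^j(\pi_tx)]=n(t-\eta(t))\int_0^1\nabla f^j\big(x-u(t-\eta(t))b(x)\big)\,du\ b(x).
\]
The function $b(x)/(1+|x|)$ is bounded and Lipschitz. The second expression therefore gives $\|\bar G\|_\infty\le C$ and $\omega_{\bar G}(r)\le C(\omega_{\nabla f^j}(r)+r)$. The first shows that $\bar G$ is $Cn$-Lipschitz in $x$. Now apply \eqref{cut} and \eqref{keyw}.

\step2 We turn to \eqref{consE} and write $X_k=X^n_{t_k}$. On the cell $I=[t_k,t_{k+1})$, the integrand $f(\pi_sX^n_s)-f(X_k)$ vanishes at $t_k$ and has $\beta$-H\"older seminorm at most $\Upsilon[\BB]_{\beta,I}$. By scaling, $\|[\BB]_{\beta,J}\|_q\le C_q|J|^{H-\beta}$ for every interval $J\subset[0,1]$. Hence \eqref{young} gives, for $s,t$ in one cell,
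\begin{equation}\label{cell}
\|\mathcal E^n_{st}(f)\|_p\le Ch^H(t-s)^H\le C\gamma_n^{-1}(t-s)^{1/2}.
\end{equation}
It remains to consider grid points $s<t$. We renumber the grid so that $s=t_0$ and $t=t_N$.

Put $\hat e_k=\mathcal E^n_{t_kt_{k+1}}(f)$. By \eqref{cell}, $\|\hat e_k\|_p\le Ch^{2H}$. Burkholder's inequality, applied to even and odd $k$ separately, shows that $\hat e_0+\sum_{1\le k<N}(\hat e_k-\E_{t_{k-1}}\hat e_k)$ has norm at most $Ch^{2H}\sqrt N$. This is of the required size, so only $\sum_{1\le k<N}\E_{t_{k-1}}\hat e_k$ is left.

\step3 For $l\le k$ and $w\in\R^m$, we freeze the coefficients at time $t_l$ and set
\[
\phi_{l,k}(w)=f\Big(X_l+(t_k-t_l)\big(b+\tfrac12h^{2H-1}g\big)(X_l)+\sigma(X_l)(w-B_{t_l})\Big).
\]
This function is $\F_{t_l}$-measurable, and $\Lip\phi_{l,k}\le\Upsilon$. By Lemma \ref{l.apriori},
\begin{equation}\label{germ}
|\phi_{l,k}(B_u)-\phi_{k,k}(B_u)|\le\Upsilon(t_k-t_l)^{2\beta},\qquad|f(\pi_uX^n_u)-\phi_{k,k}(B_u)|\le\Upsilon h^{2\beta}
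\end{equation}
for $u\in[t_k,t_{k+1})$. For a function $\phi=(\phi^0,\dots,\phi^m)$ on $\R^m$, put $\dv\phi=\sum_{j=1}^m\partial_j\phi^j$ and
\begin{equation}\label{ek}
e_k(\phi)=\int_{t_k}^{t_{k+1}}[\phi(B_u)-\phi(B_{t_k})]\,d\BB_u-\tfrac12h^{2H}\dv\phi(B_{t_k}).
\end{equation}
The argument of $f$ in $\phi_{k-1,k}(B_{t_k})$ is exactly $X_k$. Consequently,
\begin{align*}
\hat e_k-e_k(\phi_{k-1,k})={}&\int_{t_k}^{t_{k+1}}[f(\pi_uX^n_u)-\phi_{k-1,k}(B_u)]\,d\BB_u\\
&-\tfrac12h^{2H}\sum_{j=1}^m\nabla f^j(X_k)\big(\sigma^j(X_k)-\sigma^j(X_{k-1})\big).
\end{align*}
The integrand is an $\F_{t_k}$-measurable function of $(u,B_u)$. By \eqref{germ} and Lemma \ref{l.one},
\[
\|\E_{t_{k-1}}(\hat e_k-e_k(\phi_{k-1,k}))\|_p\le Ch^{H+2\beta}.
\]
By \eqref{exps}, these errors add up to at most $C\gamma_n^{-1}(t-s)$.

\step4 We now move the conditioning time and the freezing time backward together. Set $L_0=1$, $r_j=L_jh$ and $L_{j+1}=\lceil2nr_j^\theta\rceil$, and stop at the first index $J$ with $r_J\ge1$. Then $2r_j\le2r_j^\theta\le r_{j+1}\le3r_j^\theta$ for $j<J$. For $1\le k<N$ define
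\[
l_j=l_j(k)=L_j(\lfloor k/L_j\rfloor-1)^+,\qquad m_j(k)=\E_{t_{l_j}}e_k(\phi_{l_j,k}).
\]
We have $k-l_j<2L_j$, and $k-l_j\ge L_j$ if $l_j>0$. Thus $k-1=l_0\ge l_1\ge\dots\ge l_J=0$. The sum to be estimated is $\sum_km_0(k)$.

By Lemma \ref{l.two}(i) and $t-s\ge h$,
\[
\sum_k\|m_J(k)\|_p\le C\sum_kh^2(kh)^{2H-2}\le Ch(t-s)^{2H-1}\le C\gamma_n^{-1}(t-s)^{1/2}.
\]
Next write
\begin{equation}\label{tele}
m_j(k)-m_{j+1}(k)=\E_{t_{l_j}}e_k(\phi_{l_j,k}-\phi_{l_{j+1},k})+(\E_{t_{l_j}}-\E_{t_{l_{j+1}}})e_k(\phi_{l_{j+1},k}).
\end{equation}
Both terms vanish if $l_j=0$. By Lemma \ref{l.two}(i) and \eqref{germ}, the first has norm at most $Ch^2r_j^{H-2+2\beta\theta}$. The exponent exceeds $2H-\frac32$, so the sum over $j<J$ is at most $Ch\gamma_n^{-1}$. These terms contribute at most $C\gamma_n^{-1}(t-s)$ in total.

\step5 Fix $j<J$ and consider the second term in \eqref{tele}. We may assume $t-s\ge r_j$. Group the indices into blocks $iL_{j+1}\le k<(i+1)L_{j+1}$. Within a block, $s'=t_{l_{j+1}}$ does not depend on $k$, and $t_k-s'\le R:=\min(2r_{j+1},t-s)$. By Lemma \ref{l.two}(ii), the sum over the block equals
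\[
\int_{s'}^{s'+R}\Big(\sum\nolimits'g_k(u')+\int_{s'}^{u'}\sum\nolimits'g_k(u,u')\,dW_u\Big)dW_{u'}.
\]
Here $\sum'$ runs over the $k$ in the block with $u'<t_{l_j(k)}$, and these satisfy $r_j\le t_k-u'\le R$. Comparing sums with integrals, we get from the same lemma
\begin{align*}
\sum\nolimits'\|g_k(u')\|_p&\le Ch(u'-s')^{H-1}R^{H-1/2},\\
\sum\nolimits'\|g_k(u,u')\|_p&\le Ch\int_{r_j}^\infty r^{H-3/2}(r+u'-u)^{H-3/2}dr\le Ch(r_j+u'-u)^{2H-2}.
\end{align*}
Apply the Burkholder--Davis--Gundy inequality twice. Since $R\ge r_j$, the squared $L^p$ norm of the block sum is at most
\[
Ch^2R\Big(R^{4H-3}+\int_{r_j}^{r_j+R}x^{4H-4}dx\Big)\le Ch^2R\,\Sigma_j,\qquad\text{where }\Sigma_j=\int_{r_j}^{3r_{j+1}}x^{4H-4}dx.
\]
The block sums with even $i$ are martingale differences, and so are those with odd $i$. There are at most $C(t-s)/R$ blocks. Level $j$ therefore contributes at most $Ch(t-s)^{1/2}\Sigma_j^{1/2}$.

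It remains to check that $\sum_{j<J}\Sigma_j^{1/2}\le Cn/\gamma_n$. If $H<\frac34$, then $\Sigma_j\le Cr_j^{4H-3}$, and the sum is at most $Ch^{2H-3/2}$. If $H>\frac34$, then $\Sigma_j\le Cr_{j+1}^{4H-3}$, and the sum is bounded. If $H=\frac34$, then $\Sigma_j\le\log(9/r_j)\le C+\theta^j\log n$. In this case $J\le C(1+\log\log n)$, because $r_j\ge\frac12$ forces $r_{j+1}\ge1$. The sum is then at most $C\sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.rate}]
We apply Lemma \ref{l.stab} to \eqref{erreq}, with $\ep=\gamma_n^{-1}$ and $D=1+D_n(\omega)$. The hypothesis on $\Theta^n(\bs)$ follows from Proposition \ref{p.cons} and Kolmogorov's criterion.

To verify \eqref{hypA}, let $|y-y'|\ge\gamma_n^{-1}2^{-\ell}$ and consider
\[
G(t,x)=\frac{\sigma^j(\pi_t(x-y'))-\sigma^j(\pi_t(x-y))}{|y-y'|}.
\]
This function is bounded by $C$, which suffices for $j=0$. It is also $C2^\ell n$-Lipschitz in $x$. For $j\ge1$, the numerator is the average of $\nabla\sigma^j$ over the segment joining the two arguments, applied to the vector $y-y'+O(h|y-y'|)$. Hence
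\begin{equation}\label{modG}
\omega_G(r)\le C\min\{\omega(r)+h,\ 2^\ell nr\}.
\end{equation}
The same bounds hold when $y,y'$ and a unit vector are chosen separately on each interval $I_i$. By \eqref{cut}, $D_\infty(\omega_G)\le C(D+\ell)$. Now \eqref{key}, with $E=\bigcup I_i$, gives \eqref{hypA}.
\end{proof}

\section{Asymptotic error distribution}\label{s.limit}

Under \eqref{dini}, the integrals in the limit equation need not be Young integrals, so we define them by regularization. Recall the process $\Xi$ from Section \ref{s.Xi}.

\begin{theorem}\label{t.limit}
Assume \textup{(H)}, \eqref{dini} and $b\in C^1$. Then the limits
\[
\Gamma_t=\lim_{\ep\to0}\sum_{j=0}^m\int_0^t\nabla\sigma^j_\ep(X_s)\,dB^j_s,\qquad\Theta_t=\lim_{\ep\to0}\sum_{i,j=0}^m\int_0^t(\nabla\sigma_\ep^j\,\sigma^i)(X_s)\,d\Xi^{ij}_s
\]
exist in probability, in $C^\beta$ and $C^\alpha$, respectively. Let $U$ solve the linear Young equation
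\begin{equation}\label{U}
U_t=\Theta_t+\int_0^td\Gamma_s\,U_s.
\end{equation}
\begin{itemize}
\item[\textup{(i)}] If $H\le\frac34$, then $\gamma_n(X-X^n)$ converges stably to $U$ in $C([0,1];\R^d)$.
\item[\textup{(ii)}] If $H>\frac34$, then $\E\|n(X-X^n)-U\|_\infty^p\to0$ for every $p\ge1$.
\end{itemize}
\end{theorem}

\begin{remark}
For $H\le\frac34$, the process $\Theta$ is the Wiener integral $\sum_{i,j\ge1}\int(\nabla\sigma^j\sigma^i)(X)\,d\Xi^{ij}$, taken conditionally on $B$. For smooth coefficients the regularization can be dropped, and \eqref{U} becomes the equation of Theorems 6.1 and 8.1 in \cite{HLN}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.limit}]
\step1 Condition \eqref{dini} forces $\omega(0+)=0$. The function $\nabla(\sigma-\sigma_\ep)$ is bounded by $\omega(\ep)$, and its modulus is at most $2\min(\omega,\omega(\ep))$. By dominated convergence, $D_\infty$ of this modulus tends to zero. Thus \eqref{key} and Kolmogorov's criterion show that the terms $j\ge1$ in the definition of $\Gamma$ are Cauchy in $L^p(\Omega;C^\beta)$. The term $j=0$ converges because $\nabla b$ is continuous. In the limit, $\|\Gamma_{st}\|_p\le C|t-s|^H$.

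In the same way, Proposition \ref{p.cons} gives
\begin{equation}\label{unif}
\lim_{\ep\to0}\sup_nP\big(\gamma_n[\Theta^n(\bs-\bs_\ep)]_\alpha>\delta\big)=0\qquad\text{for every }\delta>0.
\end{equation}
For the component $j=0$, we first multiply $b-b_\ep$ by a smooth compactly supported function equal to $1$ on the ball of radius $R$. The Lipschitz constant of the product tends to zero with $\ep$, and $\Theta^n$ is unchanged on an event $\{\Upsilon\le R\}$. We then let $R\to\infty$.

\step2 Let $f$ have bounded first and second derivatives. On the $k$th cell,
\[
\pi_sX^n_s-X^n_{t_k}=\sigma(X^n_{t_k})B_{t_ks}+(s-t_k)\big(b(X^n_{t_k})-b(X^n_s)\big)+\tfrac12g(X^n_{t_k})(s-t_k)^{2H},
\]
and the last two terms have $\beta$-H\"older seminorm at most $\Upsilon h^\beta$. By Taylor's formula, the paths
\begin{align*}
&f^j(\pi_sX^n_s)-f^j(X^n_{t_k})-(\nabla f^j\sigma)(X^n_{t_k})B_{t_ks},\\
&f^j(X_s)-f^j(\pi_sX_s)-(\nabla f^jb)(X_{t_k})(s-t_k)
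\end{align*}
vanish at $t_k$ and have seminorm at most $\Upsilon h^\beta$ on the cell. Hence \eqref{young} gives, at grid points $t$,
\[
\Theta^n_t(f)=\sum_{t_k<t}\sum_{j=0}^m\Big((\nabla f^jb)(X_{t_k})\zeta_k^{0j}+\sum_{i=1}^m(\nabla f^j\sigma^i)(X^n_{t_k})\zeta^{ij}_k\Big)+O(\Upsilon h^{3\beta-1}).
\]
By \eqref{exps}, $\gamma_nh^{3\beta-1}\to0$. After multiplication by $\gamma_n$, the sums differ from the corresponding Young integrals against $\Xi^n$ by at most $\Upsilon[\Xi^n]_\alpha h^{\alpha+\beta-1}$.

The functions $\nabla f^j\sigma^i$ are locally Lipschitz. By Theorem \ref{t.rate} and Lemma \ref{l.apriori}, $(\nabla f^j\sigma^i)(X^n)$ converges in probability to $(\nabla f^j\sigma^i)(X)$ in every H\"older norm of order less than $\beta$. Moreover, $\gamma_n\Theta^n(f)$ is tight in $C^\alpha$ by Proposition \ref{p.cons}. Continuity of the Young integral now yields
\[
\gamma_n\Theta^n(f)\to\sum_{i,j=0}^m\int_0^\cdot(\nabla f^j\sigma^i)(X)\,d\Xi^{ij}\qquad\text{stably in }C^\alpha.
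\]
Taking $f=\bs_\ep-\bs_{\ep'}$ and using \eqref{unif}, we see that the family defining $\Theta$ is Cauchy in probability. Taking $f=\bs_\ep$ and using \eqref{unif} again, we get $\gamma_n\Theta^n(\bs)\to\Theta$ stably in $C^\alpha$.

\step3 Put $\Delta^n_t(z)=\gamma_nA^n_t(z/\gamma_n)-\Gamma_tz$. We claim that $\|\Delta^n\|_{[0,1],R}\to0$ in probability for every $R$. We have verified \eqref{hypA} for $A^n$, and $D$ is now bounded. Therefore
\[
\|\Delta^n_{st}(z)-\Delta^n_{st}(z')\|_p\le C|t-s|^H|z-z'|\big(1+\log^+|z-z'|^{-1}\big)
\]
for all $p$. By chaining as in \eqref{chain}, the norms of $\Delta^n$ with slightly larger exponents than $\beta$ and $\theta$ are bounded in probability. By equicontinuity and interpolation, it suffices to prove that $\Delta^n_t(z)\to0$ for fixed $t$ and $z\ne0$.

For the drift term this follows from dominated convergence. For $j\ge1$ let
\[
G(s,x)=\gamma_n\big[\sigma^j(\pi_sx)-\sigma^j(\pi_s(x-z/\gamma_n))\big]-\nabla\sigma^j_\ep(x)z.
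\]
Both arguments of $\sigma^j$ lie within $C(1+|x|)\gamma_n^{-1}$ of $x$, so $\|\bar G\|_\infty\le C(\omega(\gamma_n^{-1})+h+\omega(\ep))$. Since $\min(h,nr)\le\sqrt r$, \eqref{modG} gives $\omega_{\bar G}(r)\le C(\omega(r)+\sqrt r)$ for $r\le1$. Also $\omega_{\bar G}\le2\|\bar G\|_\infty$. By dominated convergence, the right-hand side of \eqref{keyw} tends to zero as $n\to\infty$ and $\ep\to0$. This proves the claim.

\step4 By \eqref{erreq}, $U^n=\gamma_n(X-X^n)$ satisfies
\[
U^n_t=\gamma_n\Theta^n_t(\bs)+\int_0^td\Gamma_s\,U^n_s+\int_0^t\Delta^n(ds,U^n_s).
\]
By Theorem \ref{t.rate}, $\|U^n\|_\infty$ is bounded in every $L^p$. On $\{\|U^n\|_\infty\le R\}$, inequality \eqref{nly} gives $[U^n]_\alpha\le Z_n(1+[U^n]_\alpha^\theta)$, with $Z_n$ bounded in probability. As $\theta<1$, $[U^n]_\alpha$ is bounded in probability. By \eqref{nly} and Step 3, the last integral tends to zero in $C^\alpha$, in probability.

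Since $\alpha+\beta>1$ and $\alpha<\beta$, the solution of \eqref{U} is a continuous function of $(\Gamma,\Theta)\in C^\beta\times C^\alpha$. Hence $U^n\to U$ stably. If $H>\frac34$, the limit is a function of $B$, so the convergence holds in probability. Uniform integrability then gives (ii).
\end{proof}

\section{Sharpness of the integral condition}\label{s.lower}

\begin{theorem}\label{t.lower}
Let $\omega$ be a bounded, continuous, nondecreasing and concave function on $[0,\infty)$, with $\omega(0)=0$ and $D_\infty(\omega)=\infty$. There is an equation \eqref{sde} with $d=6$, $m=1$, $b\in C_b^\infty$, $\sigma\in C_b^1$ and $\omega_{\nabla\sigma}\le C\omega$ such that, for some $c>0$ and all large $n$,
\[
P\big(\|X-X^n\|_\infty\ge\gamma_n^{-1}e^{cD_n(\omega)}\big)\ge c.
\]
In particular, the sequence $\gamma_n\|X-X^n\|_\infty$ is not tight.
\end{theorem}

In the example, an error of size $\gamma_n^{-1}$ is created before time $\frac12$ and amplified afterwards. The amplification uses the positive correlation of the increments of $B$.

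\begin{proof}
We may assume $\omega\le1$. Fix a smooth function $\chi$ with values in $[0,1]$, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac13,\frac23]$. The coordinates are $(s,w,x,u,v_2,v_3)$. They start at zero and satisfy
\begin{equation}\label{example}
\begin{gathered}
ds=dt,\qquad dw=dB,\qquad dx=b_0(s,w)\,dt,\qquad du=\chi(2s)\,dB,\\
dv_\kappa=\big[\chi(2s)q'(u)+F_\kappa(s,x,v_\kappa-q(u))\big]\,dB,\qquad\kappa=2,3.
\end{gathered}
\end{equation}
Here $q\in C^\infty_b$ and $q(u)=u^2/2$ for $|u|\le M+1$. We shall define $b_0$ and $F_\kappa$ in terms of two large integers $Q$ and $l_0$. The integer $Q$ is chosen first, and then $l_0$ and $M$. The two values of $\kappa$ serve only to cover all large $n$.

\step1 \emph{Storing the noise.} For $l\ge l_0$ and $\nu=2^l+i$ with $0\le i<2^l$, set
\[
\tau_l=2^{-l-1},\qquad s_\nu=\tfrac12+i\tau_l,\qquad E_\nu=[s_\nu-\nu^{-10},s_\nu].
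\]
Let $\delta_\nu(w)\in\{0,\dots,Q-1\}$ be the residue of $\lfloor Q\tau_l^{-H}w\rfloor$ modulo $Q$, and let $\tilde\delta_\nu$ be its mollification at scale $\nu^{-3}$. Let $\chi_\nu(s)$ be the multiple of $\chi(\nu^{10}(s_\nu-s))$ that has integral $1$. Define
\[
b_0(s,w)=\sum_{\nu\ge2^{l_0}}Q^{-\nu}\chi_\nu(s)\tilde\delta_\nu(w).
\]
Each derivative of $\chi_\nu\tilde\delta_\nu$ grows polynomially in $\nu$, so $b_0\in C_b^\infty$. Also $b_0\ge0$.

Let $\Omega_0$ be the event that, for every $\nu$, the distance from $B_{s_\nu}$ to $Q^{-1}\tau_l^H\Z$ exceeds $2\nu^{-3}$ and the oscillation of $B$ on $E_\nu$ is at most $\nu^{-3}$. Since $s_\nu\in[\frac12,1]$ and $\tau_l\ge1/(2\nu)$,
\[
P(\Omega_0^c)\le C\sum_{\nu\ge2^{l_0}}(Q\nu^{-2}+\nu^{3-10H})\le CQ2^{-l_0}.
\]
On $\Omega_0$ we have
\begin{equation}\label{digits}
x_t=\sum_\nu Q^{-\nu}\delta_\nu(B_{s_\nu})\int_0^t\chi_\nu(s)\,ds.
\end{equation}

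\step2 \emph{Reading the digits.} Let $\mathcal N_l$ be the set of $\nu\in(2^l,2^{l+1})$ for which $[s_\nu+\frac34\tau_l,s_\nu+\tau_l]$ is not contained in $\bigcup_{\nu'}E_{\nu'}$. For large $l_0$ this union has measure at most $\frac1{32}$, and so $\#\mathcal N_l\ge2^{l-1}$.

Let $\nu\in\mathcal N_l$ and $R_\nu=[s_\nu+\frac14\tau_l,s_\nu+\frac34\tau_l]$. No $E_{\nu'}$ with $\nu'\le\nu$ meets $R_\nu$. Indeed, its right endpoint lies in $\frac12+\tau_l\Z$, so it would otherwise cover $[s_\nu+\frac34\tau_l,s_\nu+\tau_l]$. Hence, for $t\in R_\nu$, the integrals in \eqref{digits} with index at most $\nu$ are constant and equal to $0$ or $1$. Those with index $\nu-1$ and $\nu$ equal $1$. It follows that, on $\Omega_0$ and modulo $1$,
\[
Q^{\nu-1}x_t=\tau_l^{-H}B_{s_\nu}+O(1/Q),\qquad Q^{\nu-2}x_t=\tau_l^{-H}B_{s_\nu-\tau_l}+O(1/Q),\qquad t\in R_\nu,
\]
with absolute constants. Moreover, $Q^{\nu-1}x_t$ increases by at most $1/Q$ on $R_\nu$. Define $G_{l_0-1}=0$ and
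\[
G_l(s,x)=\sum_{\nu\in\mathcal N_l}\chi\Big(\frac{s-s_\nu}{\tau_l}\Big)\sin\big(2\pi(Q^{\nu-1}-Q^{\nu-2})x\big).
\]
Then $|G_l|\le1$, and $G_l=0$ for $s\le\frac12$. The derivatives of $G_l$ of order $r\le2$ are bounded by $C\lambda_l^r$, where $\lambda_l=Q^{2^{l+1}}$.

\step3 \emph{The diffusion coefficient.} Fix $\kappa\in\{2,3\}$. Put $\rho_l=\lambda_l^{-\kappa}$, so that $\rho_{l+1}=\rho_l^2$, and put $\omega_l=\omega(\rho_{l+1})$. Let $\psi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
F_\kappa=\sum_{l\ge l_0}F^l,\qquad F^l(s,x,y)=\omega_l\,y\,\psi(y/\rho_l)\,(G_l-G_{l-1})(s,x).
\]
We have $\|\nabla^2F^l\|_\infty\le C\omega_l/\rho_l$. We claim that $\|\nabla\sum_{l=L}^{L'}F^l\|_\infty\le C\omega_L$. For the derivatives in $s$ and $x$, this follows from $\sum\rho_l\lambda_l<\infty$. The derivative in $y$ is
\[
\sum_l\omega_l\psi(y/\rho_l)(G_l-G_{l-1})+\sum_l\omega_l\,(y/\rho_l)\psi'(y/\rho_l)(G_l-G_{l-1}).
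\]
The first sum is bounded by summation by parts, because $\omega_l\psi(y/\rho_l)$ is nonincreasing in $l$. The second has at most one nonzero term. This proves the claim, and hence $F_\kappa\in C_b^1$.

By concavity, $\omega(r)/r$ is nonincreasing. For $\rho_{L+1}\le r\le\rho_L$ we therefore have $\omega_L/\rho_L\le\omega(r)/r$, and $\omega_l/\rho_l\le\rho_l\,\omega(r)/r$ for $l<L$. Thus
\[
\omega_{\nabla F_\kappa}(r)\le Cr\sum_{l\le L}\omega_l/\rho_l+C\omega_{L+1}\le C\omega(r).
\]
For $r\ge\rho_{l_0}$ the claim alone gives this bound. Since $\min(r,1)\le C\omega(r)$, the coefficients of \eqref{example} have the stated regularity. As $F_\kappa(s,x,0)=0$, the unique solution satisfies $v_\kappa=q(u)$.

\step4 \emph{The gain from prediction.} For large $n$, choose $L$ with $\lambda_L^{2.2}\le\gamma_n<\lambda_L^{4.4}$. Take $\kappa=2$ if $\gamma_n\le\lambda_L^{3.8}$, and $\kappa=3$ otherwise. Then
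\begin{equation}\label{band}
\rho_L^{1.9}\le\gamma_n^{-1}\le\rho_L^{1.1},\qquad h\le\tau_L/12.
\end{equation}
The scheme computes $s$ and $w$ exactly. Its component $x^n_t=\int_0^tb_0(\eta(r),B_{\eta(r)})\,dr$ is nondecreasing, and $\|x^n-x\|_\infty\le\Upsilon n^{-1/2}\le\Upsilon\lambda_L^{-1.1}$. So the event $\Omega_1=\{\lambda_L\|x^n-x\|_\infty\le1/Q\}$ has probability tending to $1$.

Write $\Delta_k=B_{t_kt_{k+1}}$. For $l\le L$ and $\nu\in\mathcal N_l$, let $o_\nu$ be the oscillation of $B$ on $[s_\nu,s_\nu+\tau_l]$, and set
\[
\xi_\nu=\tau_l^{-H}(B_{s_\nu}-B_{s_\nu-\tau_l}),\qquad\xi_\nu'=\sum_k\chi\Big(\frac{t_k-s_\nu}{\tau_l}\Big)\Delta_k.
\]
On $\Omega_0\cap\Omega_1$, Step 2 and the monotonicity of $x^n$ show that $\sin(2\pi(Q^{\nu-1}-Q^{\nu-2})x^n_t)-\sin(2\pi\xi_\nu)$ has supremum and total variation $O(1/Q)$ on $R_\nu$. Summation by parts gives
\begin{equation}\label{Sl}
\sum_kG_l(t_k,x^n_{t_k})\Delta_k\ge S_l:=\sum_{\nu\in\mathcal N_l}\big(\sin(2\pi\xi_\nu)\xi'_\nu-C_1Q^{-1}o_\nu\big),
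\end{equation}
where $C_1$ depends only on $\chi$. It also bounds every partial sum on the left in absolute value by $C\sum_{\nu\in\mathcal N_l}o_\nu$.

The increments of $B$ have covariance density $H(2H-1)|t-t'|^{2H-2}>0$, so $\E\xi_\nu\xi_\nu'\ge c\tau_l^H$. Gaussian integration by parts gives $\E\sin(2\pi\xi_\nu)\xi_\nu'=2\pi e^{-2\pi^2}\E\xi_\nu\xi_\nu'$. Also $\|\xi_\nu'\|_2+\|o_\nu\|_2\le C\tau_l^H$. We can therefore fix $Q$ so large that
\[
\E S_l\ge c2^{l(1-H)},\qquad\|S_l\|_2\le C2^{l(1-H)},
\]
with constants depending only on $H$ and $\chi$.

Put $a_l=\omega_l-\omega_{l+1}$ for $l_0\le l<L$, and $a_L=\omega_L$. These numbers are nonnegative and add up to at most $1$. Let $\Sigma=\sum a_l2^{l(1-H)}$. By the Paley--Zygmund inequality, the event $\Omega_2=\{\sum a_lS_l\ge c\Sigma\}$ has probability at least some $p_0>0$ that depends only on $H$ and $\chi$.

The interval $[\rho_{l+2},\rho_{l+1}]$ contributes at most $C\omega_l2^{l(1-H)}$ to the first integral in \eqref{Dn}, and $\rho_{L+2}\le\gamma_n^{-2}\le1/n$. Summation by parts thus gives
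\begin{equation}\label{Sigma}
\Sigma\ge c\sum_{l=l_0}^L\omega_l2^{l(1-H)}\ge cD_n(\omega)-C.
\end{equation}

\step5 \emph{The error.} Let $y_k=v^n_{\kappa,t_k}-q(u^n_{t_k})$, so that $|y_k|\le C\|X-X^n\|_\infty$. By summation by parts, $\max_k|u^n_{t_k}|\le C\|B\|_\infty$. On $\Omega_3=\{\max_k|u^n_{t_k}|\le M\}$, a direct computation from \eqref{scheme} shows that $y_k$ equals
\[
z=-\tfrac12\sum_i\chi(2t_i)^2(\Delta_i^2-h^{2H})
\]
at the first grid time $t_k\ge\frac12$. Since $\E\Delta_i\Delta_{i'}\ge ch^{2H}(1+|i-i'|)^{2H-2}$,
\[
\E z^2=\tfrac12\sum_{i,i'}\chi(2t_i)^2\chi(2t_{i'})^2(\E\Delta_i\Delta_{i'})^2\ge c\gamma_n^{-2}.
\]
The Carbery--Wright inequality \cite{CW} for Gaussian polynomials of degree two states that $P(|z|\le\delta\|z\|_2)\le C\sqrt\delta$, with an absolute constant. Let $\Omega_4=\{|z|\ge\delta\gamma_n^{-1}\}$. Choose $l_0$, $M$ and $\delta$ so that each of $\Omega_0^c$, $\Omega_3^c$ and $\Omega_4^c$ has probability at most $p_0/5$. Because $H>\frac12$, Markov's inequality shows that
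\[
\Omega_5=\Big\{\sum_k\Delta_k^2\le\tfrac14,\ \ \sum_{l\le L}a_l\sum_{\nu\in\mathcal N_l}o_\nu\le2^{L/2}\Big\}
\]
has probability tending to $1$. For large $n$, the intersection of $\Omega_0,\dots,\Omega_5$ has probability at least $p_0/5$. We work on this intersection.

If $|y_k|>\rho_L$ for some $k$, then $\|X-X^n\|_\infty\ge c\gamma_n^{-10/11}$ by \eqref{band}. This is more than required, since $D_n(\omega)=o(\log n)$. Suppose then that $|y_k|\le\rho_L$ for all $k$. For $2\rho_{L+1}\le|y|\le\rho_L$ we have $F_\kappa=yG$ and $\partial_yF_\kappa=G$, where $G=\sum_{l\le L}a_lG_l$ satisfies $|G|\le1$. As long as $t_k\ge\frac12$ and $|y_k|\ge2\rho_{L+1}$, the scheme gives
\[
\frac{y_{k+1}}{y_k}=1+G(t_k,x^n_{t_k})\Delta_k+\tfrac12h^{2H}G(t_k,x^n_{t_k})^2\ge\exp\big(G(t_k,x^n_{t_k})\Delta_k-\Delta_k^2\big).
\]
By induction and the bound on partial sums in Step 4, $|y_k|$ stays above $c\rho_L^{1.9}\exp(-C2^{L/2})$. For large $n$ this exceeds $2\rho_{L+1}=2\rho_L^2$, so the recursion holds up to time $1$. By \eqref{Sl}, $|y_n|\ge c\gamma_n^{-1}e^{c\Sigma}$. The theorem follows from \eqref{Sigma} and $D_n(\omega)\to\infty$.
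\end{proof}

\appendix
\section{Appendix}

\subsection{A priori estimates}

\begin{proof}[Proof of Lemma \ref{l.apriori}]
We follow the argument of \cite[Lemma 3.2]{HLN}. Let $M=1+[B]_\beta$. For an interval $I=[s,t]$ with endpoints in the grid, let $N_I$ be the $\beta$-H\"older seminorm of $X^n$ and $m_I$ the maximum of $1+|X^n|$, both taken over the grid points of $I$. The function $g$ has linear growth, so the discrete form of \eqref{young} gives
\begin{equation}\label{dy}
|X^n_{st}-\bs(X^n_s)\BB_{st}|\le CMN_I|I|^{2\beta}+Cm_I|I|^{2H}.
\end{equation}
Applying this to subintervals yields $N_I\le CMm_I+CM|I|^\beta N_I$. If $|I|\le\Delta:=cM^{-1/\beta}$ with $c$ small, it follows that $N_I\le CMm_I$ and $m_I\le2(1+|X^n_s|)$.

When $h\le\Delta$, at most $3/\Delta$ such intervals cover $[0,1]$. When $h>\Delta$, there are at most $1/\Delta$ steps. Each has size at most $CMh^\beta(1+|X^n_{t_k}|)$, and $nMh^\beta\le CM^{1/\beta}$. In both cases $m_{[0,1]}+N_{[0,1]}\le\Upsilon$. Formula \eqref{scheme} extends these bounds between grid points, and \eqref{dy} gives \eqref{controlled}. The proof for $V$ is that of the case $h\le\Delta$, with arbitrary intervals.
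\end{proof}

\subsection{Conditional expectations of the local errors}

Let $P_v$ be convolution with the law $N(0,vI)$ on $\R^m$. We use the standard bounds
\begin{equation}\label{heat}
|\nabla^qP_v\phi|\le Cv^{-q/2}(P_v|\phi|^2)^{1/2}\quad(q\ge0),\qquad|\nabla^qP_v\phi|\le Cv^{(1-q)/2}\Lip\phi\quad(q\ge1).
\end{equation}
The functions of $(t,w)$ below are locally Lipschitz. They and their Lipschitz constants grow at most polynomially in $w$, with random coefficients that have all moments. By Lemma \ref{l.apriori}, this is the case in Section \ref{s.rate}.

Let $0\le u\le t_k$, and write $v_t=v(t-u)$. Let $F$ be deterministic, and let $\mu$ be a deterministic, absolutely continuous, $\beta$-H\"older path. Then
\begin{equation}\label{ibp}
\E\int_{t_k}^{t_{k+1}}F(t,\mu_t+\bar B^u_t)\,d(\mu^j_t+\bar B_t^{u,j})=\int_{t_k}^{t_{k+1}}\big(\dot\mu^j_t+\tfrac12\dot v_t\partial_j\big)P_{v_t}F(t,\cdot)(\mu_t)\,dt.
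\end{equation}
For $j=0$ we read $\mu^0_t=t$, $\bar B^{u,0}=0$ and $\partial_0=0$. To prove \eqref{ibp}, apply Gaussian integration by parts to the Riemann sums, which converge in $L^1$. For $j\ge1$ use
\begin{equation}\label{cov}
\E\,\bar B^{u,j}_t\bar B^{u,j}_{tt'}=\tfrac12\big(v_{t'}-v_t-\E|\bar B^{u,j}_{tt'}|^2\big).
\end{equation}
The last expectation is at most $|t'-t|^{2H}$, so it does not contribute in the limit.

\begin{lemma}\label{l.one}
If $F(t,w)$ is an $\F_{t_k}$-measurable random function, then
\[
\Big\|\E_{t_k}\int_{t_k}^{t_{k+1}}F(t,B_t)\,dB^j_t\Big\|_p\le Ch^H\sup_{t_k\le t<t_{k+1}}\|F(t,B_t)\|_{2p}.
\]
\end{lemma}

\begin{proof}
Use \eqref{ibp} conditionally, with $u=t_k$ and $\mu=\mu^u$. We have $P_{v_t}|F(t,\cdot)|^2(\mu^u_t)=\E_u|F(t,B_t)|^2$. By \eqref{heat} and \eqref{mudot}, the integrand has norm at most $C(t-t_k)^{H-1}\|F(t,B_t)\|_{2p}$.
\end{proof}

\begin{lemma}\label{l.two}
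Let $0\le s\le t_{k-1}$. Let $\phi=(\phi^0,\dots,\phi^m)$ be an $\F_s$-measurable Lipschitz function on $\R^m$, with $\phi^j\in C^1$ for $j\ge1$, and let $e_k(\phi)$ be given by \eqref{ek}.
\begin{itemize}
\item[\textup{(i)}] With $r=t_k-s$,
\[
\|\E_se_k(\phi)\|_p\le Ch^2r^{H-2}\min\Big\{r^H\|\Lip\phi\|_{2p},\ \sup_{t_k\le t<t_{k+1}}\|\phi(B_t)\|_{2p}\Big\}.
\]
\item[\textup{(ii)}] There are $\F_s$-measurable variables $g_k(u')$ and $\F_u$-measurable variables $g_k(u,u')$, for $s\le u\le u'\le t_{k-1}$, such that
\[
(\E_t-\E_s)e_k(\phi)=\int_s^t\Big(g_k(u')+\int_s^{u'}g_k(u,u')\,dW_u\Big)dW_{u'},\qquad s\le t\le t_{k-1},
\]
and
\begin{align*}
\|g_k(u')\|_p&\le Ch^2(t_k-s)^{H-1}(t_k-u')^{H-3/2}\|\Lip\phi\|_{2p},\\
\|g_k(u,u')\|_p&\le Ch^2(t_k-u)^{H-3/2}(t_k-u')^{H-3/2}\|\Lip\phi\|_{2p}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
\step1 Let $s\le u\le t_{k-1}$, and let $\mu$ be a $C^1$ path on $[t_k,t_{k+1}]$. With $\phi$ held fixed, let $\mathcal M_u(\mu)$ be the expectation of \eqref{ek} when $B$ is replaced by $\mu+\bar B^u$. Thus $\E_ue_k(\phi)=\mathcal M_u(\mu^u)$. Write $\Phi_t=P_{v_t}\phi(\mu_t)$ and $\Psi_t=\dv P_{v_t}\phi(\mu_t)$. By \eqref{ibp}, and by \eqref{cov} with $(t,t')=(t_k,t_{k+1})$,
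\begin{equation}\label{M}
\mathcal M_u(\mu)=\int_{t_k}^{t_{k+1}}\Big(\sum_{j=0}^m\Phi^j_{t_kt}\,\dot\mu^j_t+\tfrac12\Psi_{t_kt}\,\dot v_t\Big)dt-\tfrac12\varrho\,\Psi_{t_k},
\end{equation}
where $\varrho=h^{2H}-\E|\bar B^{u,1}_{t_kt_{k+1}}|^2=\E|\mu^{u,1}_{t_kt_{k+1}}|^2$. This cancellation is due to the correction term of the scheme. With $r=t_k-u\in[h,1]$, \eqref{mudot} gives $\varrho\le Ch^2r^{2H-2}$.

Write the increments of $\Phi$ and $\Psi$ as integrals of their derivatives, using
\[
\frac d{dt}P_{v_t}\phi(\mu_t)=\big(\dot\mu_t\cdot\nabla+\tfrac12\dot v_t\Delta\big)P_{v_t}\phi(\mu_t).
\]
On the cell, $v_t$ is of order $r^{2H}$ and $\dot v_t$ is of order $r^{2H-1}$. Hence \eqref{M} expresses $\mathcal M_u(\mu)$ as $h^2r^{H-2}$ times a finite sum of integrals, against deterministic measures of bounded total variation, of products
\begin{equation}\label{prod}
r^{qH}\nabla^qP_{v_t}\phi(\mu_t)\times\big(\text{at most two factors }r^{1-H}\dot\mu^j_{t'}\big),\qquad1\le q\le3,
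\end{equation}
with all times in the cell. For $\mu=\mu^u$, the factors $r^{1-H}\dot\mu^j_{t'}$ have bounded moments of all orders, by \eqref{mudot}. Taking $u=s$ and using the two bounds in \eqref{heat} proves (i).

\step2 Let $u\le u'\le t_{k-1}$ and $r'=t_k-u'\le r$. Let $\partial_{u'}$ denote differentiation with respect to one component of $\mu$, in the direction $K(\cdot-u')$. On the cell, this direction is $O(r'^{H-1/2})$ and its derivative is $O(r'^{H-3/2})$. Differentiating the first factor in \eqref{prod} multiplies its bound $Cr^H\Lip\phi$ by $Cr^{-H}r'^{H-1/2}$, which is at most $Cr^{1-H}r'^{H-3/2}$. Differentiating another factor replaces it by $O(r^{1-H}r'^{H-3/2})$. For $u'=u$ this last quantity is $r^{-1/2}$. Therefore
\begin{align*}
\|\partial_{u'}\mathcal M_u(\mu^u)\|_p&\le Ch^2r^{H-1}r'^{H-3/2}\|\Lip\phi\|_{2p},\\
\|\partial_u\partial_{u'}\mathcal M_u(\mu^u)\|_p&\le Ch^2r^{H-3/2}r'^{H-3/2}\|\Lip\phi\|_{2p},
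\end{align*}
where $\partial_u$ is again a directional derivative in $\mu$.

Conditionally on $\F_s$, the variable $\bar e=\mathcal M_{t_{k-1}}(\mu^{t_{k-1}})$ is a smooth functional of $W$ on $[s,t_{k-1}]$, with derivatives of polynomial growth. By the definition of $\mathcal M_u$,
\[
\mathcal M_u(\mu)=\E\,\mathcal M_{t_{k-1}}\Big(\mu+\int_u^{t_{k-1}}K(\cdot-x)\,dW_x\Big)
\]
for every $\mu$, again with $\phi$ fixed. The Malliavin derivatives of $\bar e$ therefore satisfy
\[
\E_sD_{u'}\bar e=\partial_{u'}\mathcal M_s(\mu^s),\qquad\E_uD_uD_{u'}\bar e=\partial_u\partial_{u'}\mathcal M_u(\mu^u).
\]
Call these $g_k(u')$ and $g_k(u,u')$. Applying the Clark--Ocone formula \cite[Proposition 1.3.14]{Nu} to $\bar e$, and then to $\E_{u'}D_{u'}\bar e$, proves (ii).
\end{proof}

\end{document}
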